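\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{A Hilbert space proof of the two-color theorem for Pythagorean triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every two-coloring of the positive integers admits a monochromatic solution of $x^2+y^2=z^2$. We prove this by a short, self-contained argument based on Bessel's inequality and the mean ergodic theorem. It needs no computer and no theorem about multiplicative functions.
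\end{abstract}

\maketitle

\section{Introduction}
The following question is due to Erd\H{o}s and Graham; see \cite{Graham}.
\begin{problem}
Does every partition of $\N$ into finitely many classes have a class that contains a solution of $x^2+y^2=z^2$?
\end{problem}
Heule, Kullmann, and Marek \cite{HKM} settled the case of two classes by a very large SAT computation, and Leng \cite{Leng} recently gave an analytic proof of that case. The purpose of this note is to prove the same theorem by much lighter means.
\begin{theorem}\label{thm:main}
For every $c:\N\to\{-1,1\}$, the equation $x^2+y^2=z^2$ has a solution in positive integers with $c(x)=c(y)=c(z)$.
\end{theorem}

Leng's proof belongs to a line of work on multiplicative functions. The spectral theorem splits the problem into an aperiodic case and a pretentious case. The first is handled by results of Frantzikinakis and Host \cite{FH}, which rest on the inverse theorem for the Gowers norms and on equidistribution in nilmanifolds. The second is handled by concentration estimates, as in Frantzikinakis, Klurman, and Moreira \cite{FKM} and Frantzikinakis and Mountakis \cite{FM}. Xiao \cite{Xiao} reports that an independent preprint of Wesley proves Theorem~\ref{thm:main} by elementary linear algebra and counting. We have not seen that preprint, so we can neither compare it with the present proof nor rule out overlap.

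We keep Leng's starting point, that for two colors the problem is one about pair correlations, but we use none of the results just listed. Apart from ultrafilter limits and basic Hilbert space geometry, we quote only two classical facts.
\begin{itemize}
\item (Mean ergodic theorem.) If $\Gamma$ is a linear contraction of a Hilbert space, then $\frac1N\sum_{j=1}^N\Gamma^j$ converges strongly to the orthogonal projection onto the $\Gamma$-fixed vectors.
\item (Fermat, Dirichlet.) Every prime $p\equiv1\pmod 4$ is a sum of two squares, and the reciprocals of these primes have divergent sum.
\end{itemize}
There are three savings. First, a correlation of four linear forms, which \cite{FH} controls by a Gowers norm, only has to be small for most members of a family. A change of variables freezes three of the forms, and Bessel's inequality then applies to the fourth (Claim~\ref{claim}). Second, iterating one averaging operator replaces the whole analysis of pretentious functions. Third, the correlation between the two legs is never evaluated, because an odd cycle gives all that we need.

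We now set up the correlations. A \emph{mean} on a set is a positive linear functional on its bounded real functions that sends $1$ to $1$. Fix a nonprincipal ultrafilter $\omega$ on $\N$. Let $\M$ be the limit, as $N\to\omega$, of the average over the divisors of $N!$. This mean on $\N$ satisfies $\M_nF(hn)=\M_nF(n)$ for all $h\in\N$. In particular, almost every $n$ is a multiple of any given $h$.

Let $\cH$ be the real Hilbert space obtained from the bounded functions on $\N$, with $\langle F,G\rangle=\M(FG)$, by discarding null vectors and completing. The group $\Q^\times$ acts on $\cH$ by the isometries $T_rF(n)=F(|r|n)$. Put
\[
\kappa(r)=\M_n\mathbf 1_{c(|r|n)=c(n)}=\tfrac12\bigl(1+\langle T_rc,c\rangle\bigr).
\]
Suppose that $c$ is a counterexample to Theorem~\ref{thm:main}, and let $a,b\in\Q^\times$ satisfy $a^2+b^2=1$. For almost every $n$, exactly one of the three pairs from $|a|n,|b|n,n$ is monochromatic. Hence $\kappa(a)+\kappa(b)+\kappa(b/a)=1$, that is,
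\begin{equation}\label{eq:identity}
\langle T_ac,c\rangle+\langle T_bc,c\rangle=-2\kappa(b/a).
\end{equation}
We shall see that \eqref{eq:identity} cannot hold for all such $a$ and $b$.

\subsection{Acknowledgements}
Identity \eqref{eq:identity} is taken from \cite{Leng}. The deduction of Proposition~\ref{prop:vanishing} from Claim~\ref{claim} is a form of the Daboussi--K\'atai argument \cite{Katai}, which was applied to Gaussian integers in \cite[Section~9]{FH}. Logarithmic averages absorb dilations here as they do in Tao \cite{Tao}. Averaging over a highly divisible $Q$ comes from \cite{FKM}, and affinely invariant averages on $\Q$ were used in Ramsey theory by Bergelson and Moreira \cite{BM}. Love \cite{Love} showed that every rational is a product of three slopes of rational right triangles, and \eqref{eq:slopes} is an identity of that kind.

\section{Notation and conventions}
The mean of a bounded $\cH$-valued function is defined weakly, by pairing with vectors of $\cH$. Functions may be left undefined on a null set. We identify $z=(x,y)\in\Z^2$ with $x+iy\in\Z[i]$. A \emph{form} is a nonzero linear form on $\Z^2$ with integer coefficients; it is \emph{primitive} if these are coprime. A \emph{weight} is the product of a periodic real function on $\Z^2$ and a continuous real function of $z/|z|$.

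We use the logarithmic means on $\Z$ and $\Z^2$,
\[
\E_nB(n)=\lim_{N\to\omega}\frac1{2\log N}\sum_{0<|n|\le N}\frac{B(n)}{|n|},
\qquad
\E_z\Phi(z)=\lim_{N\to\omega}\frac1{2\pi\log N}\sum_{0<|z|\le N}\frac{\Phi(z)}{|z|^2}.
\]
A sector of angle $\theta$ has mean $\theta/2\pi$, and lines are null. For a nonsingular integer $2\times2$ matrix $A$, define the weight
\[
J_A(z)=\mathbf 1_{A\Z^2}(z)\,\frac{|z|^2}{|A^{-1}z|^2}.
\]

\begin{lemma}\label{lem:means}
Let $B$ and $\Phi$ be bounded, let $h\ne0$ be an integer, and let $\ell$ be a primitive form. Then
\begin{gather}
\E_nB(hn)=|h|\,\E_n\mathbf 1_{h\mid n}B(n),\qquad \E_z\Phi(Az)=\E_zJ_A(z)\Phi(z),\label{eq:change}\\
\E_z\Phi(z)=\E_n\frac{|n|}{\pi}\sum_{\ell(z)=n}\frac{\Phi(z)}{|z|^2},\qquad \E_zB(\ell(z))=\E_nB(n).\label{eq:fiber}
\end{gather}
Moreover, $\E_zJ_A=1$ and $\E_zJ_A^2\le\|A\|^2$.
\end{lemma}
\begin{proof}
In each of the first three identities, the two sums agree after reindexing except for their cutoffs. The discrepancy is bounded independently of $N$, so it disappears on division by $\log N$.

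Let $|\ell|$ be the length of the coefficient vector of $\ell$. The line $\ell=n$ is at distance $|n|/|\ell|$ from the origin, and its lattice points are $|\ell|$ apart. Comparison with an integral gives $\sum_{\ell(z)=n}|z|^{-2}\sim\pi/|n|$ as $|n|\to\infty$. Thus the fourth identity follows from the third. For the last assertion, take $\Phi=1$ in \eqref{eq:change} and note that $0\le J_A\le\|A\|^2$.
\end{proof}

Let $\LL_k$ be the limit, as $N\to\omega$, of the uniform average over the integers $|k|\le N$. Our main average is the following mean on $\Q$:
\begin{equation}\label{eq:m}
\m_u\psi(u)=\M_Q\,\LL_k\,\E_z\,\psi\Bigl(\frac{x+ky}{Qy}\Bigr).
\end{equation}
Finite sets are $\m$-null, and \emph{$\m$ is invariant under every invertible affine map of $\Q$}. It is enough to check generators. For $u\mapsto u/h$ with $h\in\N$, replace $Q$ by $hQ$. For $u\mapsto u+\lambda$, replace $k$ by $k+\lambda Q$, which is an integer for almost every $Q$. For $u\mapsto-u$, change the signs of $x$ and $k$.

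\section{Reduction to an averaging theorem}
For distinct $\lambda,\mu\in\Q$, write
\[
R_{\lambda,\mu}(u)=\frac{(u+\lambda)(u+\mu)}{u^2+1}.
\]
Everything follows from the fact that the two zeros can be moved without changing the average.
\begin{theorem}\label{thm:average}
The operator $\Gamma$ on $\cH$ given by $\Gamma F=\m_uT_{R_{\lambda,\mu}(u)}F$ is the same for all pairs of distinct rationals $\lambda,\mu$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:average}]
Suppose that $c$ is a counterexample. We apply \eqref{eq:identity} with
\[
a(t)=\frac{t^2-1}{t^2+1},\qquad b(t)=\frac{2t}{t^2+1},\qquad s(t)=\frac{b(t)}{a(t)}=\frac{2t}{t^2-1},
\]
where $t\in\Q\setminus\{0,\pm1\}$. The operator $\Gamma$ is a contraction commuting with every $T_r$. By the mean ergodic theorem, the projection $\Pi$ onto its fixed vectors also commutes with every $T_r$. Put $F=\Pi c$.

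\medskip
\textbf{Step 1: Replacing $c$ by $F$.}
For a bounded function $\psi$ on $\Q$, let
\[
P\psi(t)=\m_u\psi(t+1/u),\qquad P^\infty\psi(t)=\lim_{N\to\omega}\frac1N\sum_{j=1}^NP^j\psi(t).
\]
Both operators are positive and linear, preserve constants, and ignore changes to $\psi$ on a finite set. Let $g\in\mathrm{PGL}_2(\Q)$ be a M\"obius map with $g(t)\ne\infty$. Then $g(t+1/u)=g(t)+1/u'$, where $u\mapsto u'$ is a M\"obius map fixing $\infty$, hence affine. So $P(\psi\circ g)(t)=(P\psi)(g(t))$, and iteration gives
\begin{equation}\label{eq:mobius}
P^\infty(\psi\circ g)(t)=(P^\infty\psi)(g(t)).
\end{equation}

Replacing $u$ by $(u-t)/(1+t^2)$ shows that $P\psi(t)=\m_u\psi\bigl(\frac{tu+1}{u-t}\bigr)$. For $R\in\{a,b\}$ and $t\ne0,\pm1$, we have
\[
R\Bigl(\frac{tu+1}{u-t}\Bigr)=R(t)\,R_{\lambda,-1/\lambda}(u),
\]
where $\lambda=(t+1)/(t-1)$ if $R=a$, and $\lambda=1/t$ if $R=b$. By Theorem~\ref{thm:average}, for every $G\in\cH$ the operator $P$ therefore sends $t\mapsto\langle T_{R(t)}G,c\rangle$ to $t\mapsto\langle T_{R(t)}\Gamma G,c\rangle$. Hence $P^\infty$ sends $\langle T_{R(t)}c,c\rangle$ to $\langle T_{R(t)}F,c\rangle=\langle T_{R(t)}F,F\rangle$. Applying $P^\infty$ to \eqref{eq:identity}, we obtain
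\begin{equation}\label{eq:projected}
\langle T_{a(t)}F,F\rangle+\langle T_{b(t)}F,F\rangle=-2P^\infty(\kappa\circ s)(t)\le0\qquad(t\ne0,\pm1).
\end{equation}

\medskip
\textbf{Step 2: Showing that $F=0$.}
Since $\Gamma F=F$, for all $\lambda\neq\mu$ we have
\[
\m_t\|T_{R_{\lambda,\mu}(t)}F-F\|^2=2\|F\|^2-2\langle\Gamma F,F\rangle=0.
\]
Also
\[
a(t)=R_{1,-1}(t),\qquad b(t)=\frac2t\cdot\frac{R_{0,1}(t)R_{0,-1}(t)}{R_{1,-1}(t)}.
\]
By the triangle inequality, the factors $R_{\lambda,\mu}$ may be dropped when we average the left side of \eqref{eq:projected} with $\m_t$. This gives $\|F\|^2+\langle G,F\rangle\le0$, where $G=\m_tT_{2/t}F$. As $\m$ is dilation invariant, $G$ is fixed by every $T_r$. Therefore $\langle F,G\rangle=\m_t\langle T_{2/t}F,G\rangle=\|G\|^2\ge0$, and so $F=0$.

\medskip
\textbf{Step 3: An odd cycle.}
Call a nonzero rational function $R$ \emph{alternating} if $P^\infty(\kappa\circ R)$ vanishes outside a finite set. By \eqref{eq:projected} and Step~2, $s$ is alternating. By \eqref{eq:mobius}, if $R$ is alternating then so is $R\circ g$ for every M\"obius map $g$.

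If the color changes at each of three consecutive steps, then the two ends have different colors. Thus $\kappa(r_1r_2/r_3)\le\kappa(r_1)+\kappa(r_2)+\kappa(r_3)$, and $R_1R_2/R_3$ is alternating whenever $R_1,R_2,R_3$ are. Now
\begin{equation}\label{eq:slopes}
\frac{s\bigl(\frac t3\bigr)\,s\bigl(\frac{2t-6}{t+3}\bigr)}{s\bigl(\frac{t-5}4\bigr)}
=\frac{6t}{t^2-9}\cdot\frac{4(t^2-9)}{3(t-1)(t-9)}\cdot\frac{(t-1)(t-9)}{8(t-5)}
=\frac t{t-5}.
\end{equation}
So one M\"obius map is alternating, and hence all of them are. Taking $R_1=t$, $R_2=(t+1)/t$, and $R_3=t+1$, we find that the constant $1$ is alternating. This is absurd, since $\kappa(1)=1$.
\end{proof}

\section{Proof of the averaging theorem}
Let $\cL_1$ and $\cL_2$ be the Hilbert spaces obtained from the bounded $\cH$-valued functions on $\Z$ and on $\Z^2$, with inner products $\E_n\langle B(n),B'(n)\rangle$ and $\E_z\langle\Phi(z),\Phi'(z)\rangle$. By Lemma~\ref{lem:means}, composition with an integer dilation, a form, or a nonsingular integer matrix is a bounded operation. So is pointwise multiplication by a weight or by operators $T_{r(z)}$. These operations, and the identities between them, extend by continuity to the completions, whose elements we continue to write as functions.

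Call a bounded function $B:\Z\setminus\{0\}\to\cH$ \emph{regular} if there is a modulus $d$ such that
\[
\sup\bigl\{\|B(n')-B(n)\|:\ n'\equiv n\ (\mathrm{mod}\ d),\ |n'/n-1|\le\varepsilon\bigr\}\to0\qquad\text{as }\varepsilon\to0.
\]
The regular functions form a linear space. Fix any $F\in\cH$ with $\|F\|\le1$, put $v(n)=T_nF$, and decompose
\[
v=U+V,
\]
where $U$ is the orthogonal projection of $v$ onto the closure of the regular functions in $\cL_1$.

\begin{lemma}\label{lem:decomposition}
This decomposition has the following properties.
\begin{enumerate}[(a)]
\item $V$ is a limit in $\cL_1$ of functions bounded by $2$.
\item $V(hn)=T_hV(n)$ for every integer $h\ne0$.
\item $\E_zW(z)\langle V(\ell(z)),B(\ell'(z))\rangle=0$ for all weights $W$, all $B\in\cL_1$, and all linearly independent forms $\ell,\ell'$.
\item $\M_Q\LL_k\E_z\|U(x+ky+\lambda Qy)-U(x+ky)\|^2=0$ for every $\lambda\in\Q$.
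\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take regular functions tending to $U$, and compose them with the nearest-point map onto the unit ball of $\cH$. That map is $1$-Lipschitz and fixes each $v(n)$, so the new functions are regular and no farther from $v$. Hence they also tend to $U$.

(b) The operator $SB(n)=T_h^{-1}B(hn)$ fixes $v$. By \eqref{eq:change}, its adjoint is $S^*B(n)=|h|\mathbf 1_{h\mid n}T_hB(n/h)$. Both $S$ and $S^*$ preserve regularity, so $S$ commutes with the projection. Thus $SV=V$.

(c) Put $Az=(\ell(z),\ell'(z))$. Since $J_A(z)W(A^{-1}z)$ is a weight, \eqref{eq:change} reduces us to $\ell=x$ and $\ell'=y$. By continuity we may take $B$ bounded. By \eqref{eq:fiber}, the mean is then $\langle V,\widetilde B\rangle$, where
\[
\widetilde B(n)=\frac1\pi\sum_{y\in\Z}\frac{|n|}{n^2+y^2}\,W(n,y)B(y).
\]
The kernel $|n|/(n^2+y^2)$ has bounded sum over $y$. Multiplying $n$ by $1+O(\varepsilon)$ multiplies the kernel by $1+O(\varepsilon)$ and turns the vector $(n,y)$ through an angle $O(\varepsilon)$, uniformly in $y$. Hence $\widetilde B$ is regular, with modulus the period of the periodic factor of $W$, and $\langle V,\widetilde B\rangle=0$.

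(d) Both forms are primitive when $\lambda Q\in\Z$. By \eqref{eq:fiber}, composition with either is an isometry, so by approximation we may assume that $U$ is regular, with modulus $d$. Almost every $Q$ satisfies $\lambda Q\in d\Z$; fix such a $Q$. The two arguments of $U$ are congruent modulo $d$. Their ratio is $1+O(|\lambda|Q/|k|)$ outside the region $|x|\ge|ky|/2$, which has mean $O(1/|k|)$. So the inner mean tends to $0$ as $|k|\to\infty$.
\end{proof}

The next proposition shows that $V$ contributes nothing to $\Gamma F$.
\begin{prop}\label{prop:vanishing}
Let $\ell,\ell'$ be linearly independent forms, and put $\Phi(z)=T_{\ell'(z)/|z|^2}V(\ell(z))$. Then $\E_zW(z)\Phi(z)=0$ for every weight $W$.
\end{prop}
\begin{proof}
Let $p,p',q$ denote primes congruent to $1$ modulo $4$, and choose $w_p\in\Z[i]$ with $|w_p|^2=p$. Since $\sum1/p=\infty$, there is an ultrafilter on these primes all of whose members have divergent sum of reciprocals. Write $\lim_p$ for the limit along it. Suppose that vectors $e_p\in\cL_2$, defined for all large $p$, are pairwise orthogonal and satisfy $\|e_p\|^2=O(p)$. Bessel's inequality gives $\sum_p\langle e_p,H\rangle^2/p<\infty$, and hence
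\begin{equation}\label{eq:bessel}
\lim_p\,\langle e_p,H\rangle=0\qquad\text{for every }H\in\cL_2.
\end{equation}
We use this twice. Put $\Phi_p(z)=\Phi(w_pz)$, so that $\|\Phi_p\|\le2$ by Lemma~\ref{lem:decomposition}(a).

\begin{claim}\label{claim}
For each $q$ we have $\lim_p\langle\Phi_p,\Phi_q\rangle=0$.
\end{claim}
\begin{proof}
Implied constants may depend on $q,\ell,\ell'$. Let $D\ne0$ be the determinant of the pair of forms $\xi=\ell(w_qz)$ and $\eta=\ell'(w_qz)$. By Cramer's rule,
\[
D\ell(w_pz)=\alpha_p\xi+\beta_p\eta,\qquad D\ell'(w_pz)=\gamma_p\xi+\delta_p\eta,
\]
with integer coefficients of size $O(\sqrt p)$. Taking determinants gives $\alpha_p\delta_p-\beta_p\gamma_p=D^2p/q$.

Each coefficient is a fixed real-linear function of $w_p$. None of these functions is zero, because $\ell(wz)$ and $\ell'(wz)$ each run through all real linear forms as $w$ runs through $\mathbb C$. A line through the origin contains at most one $w_p$. So for large $p$ all four coefficients are nonzero and smaller than $p$ in absolute value. For such $p$ the forms
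\[
L_p(x,y)=\alpha_p\delta_px+\beta_p\gamma_py
\]
are pairwise independent. Indeed, if $L_p$ and $L_{p'}$ were proportional with $p\ne p'$, the determinant formula would give $\alpha_p\delta_p/p=\alpha_{p'}\delta_{p'}/p'$, forcing $p\mid\alpha_p\delta_p$.

Now substitute $(X,Y)=A_pz:=(\gamma_p\xi,\delta_p\eta)$. The four forms in $\langle\Phi_p,\Phi_q\rangle$ become
\[
\ell(w_qz)=\frac X{\gamma_p},\qquad \ell'(w_qz)=\frac Y{\delta_p},\qquad \ell'(w_pz)=\frac{X+Y}D,\qquad \ell(w_pz)=\frac{L_p(X,Y)}{D\gamma_p\delta_p}.
\]
Up to scalars, only the last depends on $p$. Extracting the scalars by Lemma~\ref{lem:decomposition}(b) and applying \eqref{eq:change}, we get $\langle\Phi_p,\Phi_q\rangle=\langle e_p,H\rangle$, where
\[
e_p(z)=J_{A_p}(z)\,T_{q/(D^2p)}V(L_p(z)),\qquad H(z)=T_{y/(x+y)}V(x).
\]
The $e_p$ are pairwise orthogonal by Lemma~\ref{lem:decomposition}(c), applied with the weight $J_{A_p}J_{A_{p'}}$ and with $B=T_{p/p'}V$. By Lemmas~\ref{lem:decomposition}(a) and~\ref{lem:means}, $\|e_p\|^2\le4\|A_p\|^2=O(p)$. The claim now follows from \eqref{eq:bessel}.
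\end{proof}

By the claim, the weak limit $\lim_p\Phi_p$ is orthogonal to every $\Phi_q$. It is therefore orthogonal to itself, so it is $0$. The functions $W_p(z)=W(w_pz)$ converge uniformly along the ultrafilter, since $w_p/|w_p|$ converges and the residue of $w_p$ to any fixed modulus stabilizes. Regarding $G\in\cH$ as a constant function, we deduce that
\[
\lim_p\,\langle W_p\Phi_p,G\rangle=0.
\]

Let $J_p=p\mathbf 1_{w_p\mid z}$ be the weight attached to multiplication by $w_p$. For $p\ne p'$, the product $J_pJ_{p'}$ is the weight attached to $w_pw_{p'}$, so it has mean $1$. Thus the vectors $(J_p-1)G$ are pairwise orthogonal, with squared norms $(p-1)\|G\|^2$. By \eqref{eq:bessel} and \eqref{eq:change},
\[
\langle W\Phi,G\rangle=\lim_p\,\langle W\Phi,J_pG\rangle=\lim_p\,\langle W_p\Phi_p,G\rangle=0.
\]
As $G$ was arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:average}]
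Write $\Gamma_{\lambda,\mu}$ for the operator defined by the pair $\lambda\ne\mu$. In \eqref{eq:m} we may restrict to $Q$ with $\lambda Q,\mu Q\in\Z$. Fix such a $Q$ and an integer $k$, and put $(X,Y)=Az:=(x+ky,Qy)$. Then
\[
T_{R_{\lambda,\mu}(X/Y)}F=T_{(X+\mu Y)/(X^2+Y^2)}\,v(X+\lambda Y).
\]
Insert $v=U+V$. By Lemma~\ref{lem:decomposition}(b), the term containing $V$ is $T_{1/Q^2}\Phi(Az)$, where $\Phi$ is as in Proposition~\ref{prop:vanishing} with $\ell=Qx+\lambda Qy$ and $\ell'=Qx+\mu Qy$. Its mean over $z$ is $T_{1/Q^2}\E_zJ_A\Phi=0$. Now average over $k$ and $Q$. By Lemma~\ref{lem:decomposition}(d) and Cauchy--Schwarz, we may replace $U(X+\lambda Y)$ by $U(X)$, and so
\[
\Gamma_{\lambda,\mu}F=\M_Q\,\LL_k\,\E_z\,T_{(X+\mu Y)/(X^2+Y^2)}\,U(X).
\]
The right side does not involve $\lambda$, and $F$ was an arbitrary vector of the unit ball. Since also $\Gamma_{\lambda,\mu}=\Gamma_{\mu,\lambda}$, either index may be changed as long as the two stay distinct. Given another pair $\lambda'\ne\mu'$, choose $\nu\notin\{\mu,\mu'\}$. Then $\Gamma_{\lambda,\mu}=\Gamma_{\nu,\mu}=\Gamma_{\nu,\mu'}=\Gamma_{\lambda',\mu'}$.
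\end{proof}

\section{AI acknowledgement}
The argument was found and written up by the AI model Claude, starting from the text of \cite{Leng}. No step depends on machine computation. The proof has not been checked by a referee or by a proof assistant.

\end{document}
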